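\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
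\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{tr}
\renewcommand{\wp}{\operatorname{wp}}

\title{Loss-Free Certification of Quantum Loops\\ and the Runtime Tails of Lattice Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the parameterized weakest-precondition calculus of Yu, Gao and Zhou, an approximate loop specification is certified by its residual in the loop equation. Their theorem loses one power of the observation scale $s$ unless the loop is a uniform contraction. We give a rule that avoids this loss with no hypothesis on the loop. If the residual is $O(s^{-r})$ relative to the candidate's own limit, with $r>1$, then the error is $O(s^{-r})$ on every input for which the candidate predicts a finite conditional mean. We also compute the exact worst-case error for every loop.

We then determine the divergence rates of all programs assembled by sequencing, branching and nested loops from finite-range quantum walks on $\ZZ^D$ with local guards. The probability of terminating after more than $N$ iterations is exponentially small or asymptotic to $cN^{-\alpha}(\log N)^\beta$. For $D=1$, the orders $\alpha$ that occur are exactly the positive rationals other than the odd integers, and finiteness of conditional moments is decidable for algebraic data. For $D\ge2$, they are exactly the nonnegative rationals.
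\end{abstract}

\noindent\textbf{Keywords:} quantum loops, weakest preconditions, residual certificates, conditional moments, quantum walks.

\section{Introduction}

A loop is usually verified by guessing a specification and checking it against one iteration. For runtime questions the guess need not be exact, because the termination probability and the first few moments depend on only a few terms of an expansion. The useful question is then how much accuracy is lost between the one-step check and the whole loop.

Yu, Gao and Zhou~\cite{YGZ} made this question precise for quantum programs on infinite-dimensional spaces. For a program with runtime $\tau$, their calculus produces effects $H_s$, $s>0$, whose expectations are
\[
 h_s=\E\Bigl[\frac{s}{s+\tau};\ \tau<\infty\Bigr].
\]
As $s\to\infty$, the constant term of $h_s$ is the termination probability, and the coefficient of $(-s)^{-k}$ is the $k$-th moment over terminating runs.

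\paragraph{Existing guarantees.}
The loop theorems of~\cite{YGZ} say that the loop equation has one solution among effect families, and that a candidate with residual $O(s^{-r-1})$ has error $O(s^{-r})$. The lost power is recovered under a uniform contraction hypothesis. That hypothesis fails as soon as some state returns to the guard with probability one, as happens for counters and absorbing walks. Divergence rates are extracted when the remainder of $h_s$ is known to be logarithmic or a fractional power. This is verified in~\cite{YGZ} for two-state walks started next to the boundary. For a caller of the walk, only the termination probability and the mean are obtained.

\paragraph{Choice of the check.}
One-step errors accumulate once per visit to the guard. We make two observations about this. First, measuring the residual against the claimed termination effect makes only terminating runs count. Second, the candidate contains an estimate of the length of those runs, and a small residual forces this estimate to be nearly correct. The accumulated error can therefore be bounded by the candidate itself.

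\paragraph{Contributions.}
\begin{itemize}
\item \textbf{Certification without loss.} We prove an operator error bound for every loop (Theorem~\ref{thm:bound}) and derive a rule in which residual and error have the same order (Theorem~\ref{thm:lossfree}). A relative residual $o(s^{-k})$ certifies $k$ moments, where the general rule of~\cite{YGZ} needs a norm residual $o(s^{-k-1})$. Neither contraction nor almost-sure termination is assumed.
\item \textbf{The exact worst-case error.} Theorem~\ref{thm:exact} identifies the inputs and the loops for which a given check loses nothing. It shows that the contraction hypothesis cannot simply be deleted from the norm statement of~\cite{YGZ}.
\item \textbf{All critical moment orders of lattice programs.} For programs built from quantum walks of any dimension, coin size and range, we find the form of the runtime tail with no assumption on a remainder (Theorem~\ref{thm:tails}). We determine exactly which critical orders occur (Theorem~\ref{thm:orders}).
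\end{itemize}

\paragraph{Applications.}
Every lattice program built from two-state nearest-neighbor walks has a finite conditional mean. For the nested Hadamard program of~\cite{YGZ}, the conditional second moment capped at $N$ is $(\pi-1)^{-1}\log N+C+o(1)$.

\paragraph{Organization.}
Section~\ref{sec:example} gives an example and Section~\ref{sec:semantics} recalls the calculus. Sections~\ref{sec:certify} and~\ref{sec:tails} state the results, and Section~\ref{sec:cases} applies them. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and open questions. The proofs are in Appendices~\ref{app:certify}--\ref{app:orders}.

\section{Motivating Example}
\label{sec:example}

Consider a register with basis $\ket x$, $x\in\ZZ$. The guard tests whether $x\ge1$. The body shifts the register down with probability $1/3$ and up with probability $2/3$. A natural guess is that the loop terminates from $x\ge1$ with probability $2^{-x}$, after $3x$ iterations on average. We encode it by the diagonal family
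\[
 A_s(x)=2^{-x}\frac{s}{s+3x}\quad(x\ge1),\qquad A_s(x)=1\quad(x\le0).
\]
The residual vanishes for $x\le0$. For $x\ge1$ and $y=s+3x$ it is
\begin{equation}\label{eq:example}
 A_s(x)-\frac{s}{s+1}\Bigl(\tfrac13A_{s+1}(x-1)+\tfrac23A_{s+1}(x+1)\Bigr)
 =-2^{-x}\frac{8s}{y(y-2)(y+4)}.
\end{equation}
Its norm has order $s^{-2}$, and the loop is not a contraction. The theorem of~\cite{YGZ} gives an error $O(s^{-1})$, which is as large as the term that contains the mean.

However, \eqref{eq:example} is bounded in modulus by $8s^{-2}A_\infty(x)$, where $A_\infty=\lim_s A_s$. Theorem~\ref{thm:lossfree} turns this inequality into
\[
 h_s=2^{-x}(1-3x/s)+O(s^{-2})
\]
on each input $\ket x$, $x\ge1$. This proves both guesses and also shows that the conditional second moment is finite.

\section{Runtime Semantics and Loop Equations}
\label{sec:semantics}

We use the quantum while-language of~\cite{YGZ}. Its basic commands are $\mathbf{skip}$, $\mathbf{abort}$, resets and unitaries. The runtime $\tau$ counts entries into loop bodies. We write $\NN=\{0,1,\dots\}$, and $\pm X\le Z$ means $-Z\le X\le Z$ in the L\"owner order. Inputs $\rho$ are normalized.

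The completely positive map $\sem S_n$ gives the output of the runs of $S$ that terminate with $\tau=n$. These maps are convolved under sequencing and added over branches, and their sum is trace-nonincreasing. A postcondition is a family $F=(F_s)_{s>0}$ with $0\le F_s\le I$, and
\[
 \wp(S,F)_s=\sum_{n\ge0}\frac{s}{s+n}\sem S_n^\dagger(F_{s+n}).
\]

Fix $L=\mathbf{while}\ M=1\ \mathbf{do}\ B\ \mathbf{od}$ and put $\cM_i(\rho)=M_i\rho M_i^\dagger$. Define
\[
 \cC_k=\sem B_{k-1}\circ\cM_1,\qquad \cC=\sum_{k\ge1}\cC_k,\qquad
 \cG_0=\mathrm{id},\qquad \cG_n=\sum_{k=1}^n\cG_{n-k}\circ\cC_k.
\]
Thus $\cG_n(\rho)$ is the state that reaches the guard at time $n$, and $\sem L_n=\cM_0\circ\cG_n$. The family $Y=\wp(L,F)$ satisfies $Y=\cT_FY$, where
\[
 (\cT_FX)_s=M_0^\dagger F_sM_0+(\Phi X)_s,\qquad
 (\Phi X)_s=\sum_{k\ge1}\frac{s}{s+k}\cC_k^\dagger(X_{s+k}).
\]
For the constant postcondition $\mathbf I$, write $H=\wp(L,\mathbf I)$ and $h_s=\Tr(\rho H_s)$. The termination effect is the strong limit $Q=\lim_sH_s$.

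\begin{definition}[Candidates and residuals]
A \emph{candidate} is a self-adjoint family $A$ such that $\norm{A_s}/(1+s)$ is bounded and tends to zero as $s\to\infty$. Its \emph{residual} is $d=A-\cT_FA$.
\end{definition}

The theorem to be improved is the following. Its contraction hypothesis is written in an equivalent form, obtained by letting the scale tend to infinity.

\begin{theorem}[{\cite[Theorems 4.4 and 4.5]{YGZ}}]\label{thm:old}
The only effect family fixed by $\cT_F$ is $Y$. For a uniformly bounded candidate and $r>0$, $\norm{d_s}=O(s^{-r-1})$ implies $\norm{A_s-Y_s}=O(s^{-r})$. If $\norm{\cC^\dagger(I)}<1$, then $\norm{d_s}=O(s^{-r})$ suffices. The same holds with $o$ in place of $O$.
\end{theorem}

We also use \cite[Theorems D.4 and D.6]{YGZ}. An expansion
\begin{equation}\label{eq:expansion}
 h_s=\sum_{j=0}^k(-1)^ja_js^{-j}+o(s^{-k})
\end{equation}
exists exactly when $\E[\tau^k;\tau<\infty]$ is finite, and then $a_j=\E[\tau^j;\tau<\infty]$. For finiteness it is enough to have an expansion through order $k-1$ with remainder $O(s^{-k})$.

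\section{Certifying Loop Specifications Without Loss}
\label{sec:certify}

The proofs for this section are in Appendix~\ref{app:certify}.

\subsection{An Error Bound Read from the Candidate}

\begin{definition}[Gauge]
A \emph{gauge} is a bounded operator $Z\ge0$ with $M_0^\dagger F_uM_0+\cC^\dagger(Z)\le Z$ for all $u>0$.
\end{definition}

Both $I$ and $Q$ are gauges for every loop and every postcondition.

\begin{theorem}[Error bound for every loop]\label{thm:bound}
Let $A$ be a candidate, $Z$ a gauge, $s>0$ and $\eta\ge0$. If $\pm d_u\le\frac{\eta}{u+1}Z$ for all $u\ge s$, then
\begin{equation}\label{eq:prior}
 \pm(A_s-Y_s)\le\eta\Bigl(Z-\frac{s}{s+1}Y_s\Bigr).
\end{equation}
If also $\eta<1$, then
\begin{equation}\label{eq:posterior}
 \pm(A_s-Y_s)\le\frac{\eta}{1-\eta}\Bigl(Z-\frac{s}{s+1}A_s\Bigr).
\end{equation}
\end{theorem}

Taking $Z=I$ and dropping $Y_s$ from the right side of~\eqref{eq:prior} recovers the general estimate in Theorem~\ref{thm:old}. Taking $\eta=0$ extends uniqueness to all candidates. Their growth condition is sharp: for $\mathbf{while}\ \mathbf{true}\ \mathbf{do}\ \mathbf{skip}\ \mathbf{od}$, both $0$ and $(sI)_{s>0}$ solve the equation.

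There is no need to find a gauge separately, since the limit of the candidate can serve as one. The next theorem covers postconditions that are nondecreasing in $s$. These include $\mathbf I$, constant effects, and the runtime family of any continuation.

\begin{theorem}[Loss-free certification]\label{thm:lossfree}
Let $L$ be any loop and let $F_s$ be nondecreasing in $s$. Let $A$ be a uniformly bounded candidate that converges in the weak operator topology to $A_\infty\ge0$. Suppose that, for large $s$,
\[
 \pm d_s\le\varepsilon(s)A_\infty,\qquad 0\le\varepsilon(s)=O(s^{-r}),\qquad r>1.
\]
Then $Y_s\to A_\infty$ weakly and, uniformly over inputs $\rho$,
\begin{equation}\label{eq:lossfree}
 \bigl|\Tr\rho(A_s-Y_s)\bigr|\le O(s^{-r})\,\Bigl(1+s\,\bigl|\Tr\rho(A_\infty-A_s)\bigr|\Bigr).
\end{equation}
In particular, the error is $O(s^{-r})$ on each input with $\Tr\rho(A_\infty-A_s)=O(1/s)$. With $o(s^{-r})$ in place of $O(s^{-r})$, the statement holds for every $r\ge1$.
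\end{theorem}

If $A_\infty\ge cI$ for some $c>0$, the residual hypothesis is just a norm bound. This includes every candidate that claims almost-sure termination.

\begin{corollary}[Certified moments]\label{cor:moments}
Let $F=\mathbf I$, let $k\ge1$ be an integer, and let $A$ be as above with $\varepsilon(s)=o(s^{-k})$. If $\Tr(\rho A_s)$ has an expansion of the form~\eqref{eq:expansion}, then $a_j=\E_\rho[\tau^j;\tau<\infty]$ for $0\le j\le k$.
\end{corollary}

The order $o(s^{-k})$ cannot be relaxed to $O(s^{-k})$. Since $\cC^\dagger(Q)\le Q$, the candidate $H_s+(s+1)^{-k}Q$ satisfies $0\le d_s\le(s+1)^{-k}Q$. Its error has exact order $s^{-k}$ on every input that can terminate.

\subsection{The Exact Worst-Case Error}

For a bounded $Z\ge0$ and $r>0$, define
\[
 X^{r,Z}_s=\sum_{n\ge0}\frac{s}{s+n}\,\frac{\cG_n^\dagger(Z)}{(s+n+1)^r},
 \qquad
 \nu(s)=\Bigl\|\sum_{0\le n<s}\cG_n^\dagger(I)\Bigr\|.
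\]
Here $\nu(s)$ is the supremum, over inputs, of the expected number of guard tests before time $s$.

\begin{theorem}[Exact loss]\label{thm:exact}
For every loop and postcondition the following hold.
\begin{enumerate}
\item If a candidate satisfies $\pm d_u\le(u+1)^{-r}Z$ for all $u\ge s$, then $\pm(A_s-Y_s)\le X^{r,Z}_s$. A single candidate attains this bound at all scales.
\item On an input $\rho$, the bound is $O(s^{-r})$ if and only if $\sum_{j\ge0}\Tr(Z\cC^j(\rho))<\infty$.
\item For $s\ge1$, $\norm{X^{r,I}_s}=\Theta(s^{-r}\nu(s))$, with constants depending only on $r$. The function $\nu$ is bounded if and only if $\norm{(\cC^\dagger)^j(I)}<1$ for some $j\ge1$.
\end{enumerate}
\end{theorem}

The contraction hypothesis of Theorem~\ref{thm:old} is the case $j=1$ of part~3. The theorem also explains the two ways in which Theorem~\ref{thm:lossfree} differs from a norm statement. By part~2, a norm check must lose accuracy on inputs that iterate forever with positive probability. By part~3, a norm conclusion must lose accuracy whenever $\nu$ is unbounded, even if the loop always terminates.

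\section{Divergence Rates of Lattice Programs}
\label{sec:tails}

To choose a candidate, one needs to know what form the answer can take. We now determine this for programs built from quantum walks. Let $\cH_c$ be finite-dimensional, let $\Lambda\subset\ZZ^D$ be finite, and put
\[
 \cH=\cH_c\otimes\ell^2(\ZZ^D),\qquad \cK=\cH_c\otimes\ell^2(\Lambda).
\]

\begin{definition}[Walks and lattice programs]
A \emph{walk} is a loop whose body is a translation-invariant unitary $U$ of finite range, and whose operators $M_0$ and $I-M_1$ vanish on $\cK^\perp$ and take values in $\cK$. A \emph{lattice program} is built from walks and basic commands by sequencing, conditionals and loops. Outside the walks, all Kraus operators of commands and measurements must map $\cK$ into $\cK$. Inputs are supported in $\cK$.
\end{definition}

Walks include absorbing boundaries on the line, point detectors, weak measurements and local unitary defects. Since $\Lambda$ may be enlarged, a single walk may start from any finitely supported state. The walks of~\cite{YGZ} and their caller are lattice programs with $D=1$ and $\Lambda=\{0,1\}$.

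Write $T(N)=\Prob_\rho(N<\tau<\infty)$. Let $\ell(N)$ be the expected number of walk calls that last more than $N$ iterations, where a nonterminating run of the program counts as zero.

\begin{theorem}[Runtime tails]\label{thm:tails}
For every lattice program and input, either $T(N)=O(\theta^N)$ for some $\theta<1$, or
\[
 T(N)\sim\ell(N)\sim cN^{-\alpha}(\log N)^\beta
 \qquad\text{with } c>0,\ \alpha\in\QQ_{\ge0},\ \beta\in\ZZ.
\]
In the second case, if $D=1$, then $\alpha$ is positive and not an odd integer, and $T(N)=cN^{-\alpha}(1+O(N^{-\delta}))$ for some $\delta>0$.
\end{theorem}

The number $\alpha$ is the critical moment order: conditional moments of smaller order are finite and those of larger order are infinite. For $D=1$, the identity $\E[\min(\tau,N)^r;\tau<\infty]=r\int_0^Nx^{r-1}T(x)\,dx$ gives
\begin{equation}\label{eq:capped}
 \E[\min(\tau,N)^r;\tau<\infty]=
 \begin{cases}
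 \alpha c\log N+C+o(1),&r=\alpha,\\[2pt]
 \bigl(\frac{rc}{r-\alpha}+o(1)\bigr)N^{r-\alpha},&r>\alpha.
 \end{cases}
\end{equation}

\begin{theorem}[All orders occur]\label{thm:orders}
For $D=1$, every positive rational that is not an odd integer is the critical order of a single walk on some input. For each $D\ge2$, every nonnegative rational is.
\end{theorem}

On the line, the conditional mean can therefore diverge like any rational power $N^\sigma$ with $0<\sigma<1$, but never logarithmically. In the plane, there is a walk with $T(N)\sim c/\log N$.

\begin{proposition}[Deciding finiteness]\label{prop:decide}
Let $D=1$. Suppose that the walk unitaries, the restrictions to $\cK$ of all other Kraus operators, and the input are given by algebraic numbers. Given also a rational $r>0$, one can decide whether $\E_\rho[\tau^r;\tau<\infty]$ is finite.
\end{proposition}

Appendix~\ref{app:tails} proves Theorem~\ref{thm:tails} and Proposition~\ref{prop:decide}. Appendix~\ref{app:orders} proves Theorem~\ref{thm:orders}.

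\section{Case Studies}
\label{sec:cases}

\subsection{Two-State Walks from Any Position}

Suppose that $D=1$ and that each walk applies a $2\times2$ unitary coin followed by a conditional shift by $\pm1$. If $\widehat U(w)$ is its Fourier symbol, then $w\det(I-z\widehat U(w))$ has degree at most two in $w$. The residues in the proof of Lemma~\ref{lem:amplitudes} therefore lie in an extension of $\CC(z)$ of degree at most two. Every singular exponent $\gamma$ is then a half-integer, and $\alpha=1+2\gamma$ belongs to $\{2,4,6,\dots\}$.

Thus $\E[\tau;\tau<\infty]$ is finite for every lattice program built from these walks, whatever the coins, the local guards and the input.

\subsection{The Second Moment of a Nested Walk}

The caller in~\cite[Section 6.2]{YGZ} exits with probability $1/2$ at each test. Otherwise it resets the registers and runs the absorbing Hadamard walk. By~\cite{YGZ}, a call terminates with probability $q=2/\pi$, and its capped second moment over terminating runs is $(2/\pi)\log N+O(1)$. By~\eqref{eq:capped}, the tail of one call is asymptotic to $1/(\pi N^2)$.

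The expected number of calls started is $\sum_{j\ge0}\frac12(q/2)^j=a$, where $a=1/(2-q)$. After a call returns, the caller terminates with probability $a$, by the same series. Theorem~\ref{thm:tails} gives $T(N)\sim\ell(N)\sim a^2/(\pi N^2)$. Dividing~\eqref{eq:capped} by $a$ yields
\[
 \E[\min(\tau,N)^2\mid\tau<\infty]=\frac{\log N}{\pi-1}+C'+o(1).
\]

\section{Related Work}
\label{sec:related}

\paragraph{Quantum runtime analysis.}
The semantics, the loop equation and the extraction of moments are due to Yu, Gao and Zhou~\cite{YGZ}, and Lemma~\ref{lem:compare} extends their uniqueness argument. Expected costs on infinite-dimensional spaces are treated in~\cite{GUK,YBGYZ}. Gao et al.~\cite{GMY} compute rational generating functions for a class of loops with finite-dimensional quantum memory and finite control. The power-law tails studied here cannot come from a rational probability generating function.

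\paragraph{Residual bounds and unique fixed points.}
Bounding the number of remaining steps by an approximate value function is known for stochastic shortest paths, where Hansen~\cite{Hansen} obtains Bellman-residual bounds without contraction. Inequality~\eqref{eq:posterior} uses the same principle. Measuring relative to the termination effect is an operator form of Doob's conditioning. Our bound combines these ideas for scale-indexed operator families, so that it applies to nonterminating loops and to all conditional moments. Kura, Unno and Tsukada~\cite{KUT} use unique fixed points to verify lower bounds for probabilistic programs.

\paragraph{Absorption and first detection.}
Two-state absorbing walks were solved in~\cite{Konno,Bach}. Mondal, Mandal and Sen~\cite{MMS} study their finite conditional mean as the absorber moves. Formula~\eqref{eq:renewal} is the quantum renewal equation; see~\cite{GVWW,TKB}. Closest to Theorem~\ref{thm:tails} is the work of Thiel, Kessler and Barkai~\cite{TKB}, who derive first-detection power laws for a single detected state from the singularities of a spectral density. We prove that suitable expansions exist for all walks in our class, carry them through program composition, and identify the set of orders. The tools are singularity analysis~\cite{FS}, the one-large-summand principle for heavy tails~\cite{FKZ}, and Szegedy's product of reflections~\cite{Szegedy}.

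\section{Conclusion}
\label{sec:conclusion}

A one-step check relative to the candidate's limit certifies conditional moments at their own order, for every loop. For lattice programs the possible critical orders are now known in each dimension. The classification does not cover guards supported on infinitely many sites or measurements inside the body of a walk. We have not determined which pairs $(\alpha,\beta)$ occur for $D\ge2$, nor whether Proposition~\ref{prop:decide} extends to those dimensions.

\begin{thebibliography}{99}
\bibitem{Bach} E. Bach, S. Coppersmith, M. Paz Goldschen, R. Joynt and J. Watrous. One-dimensional quantum walks with absorbing boundaries. \emph{J. Comput. Syst. Sci.} 69 (2004).
\bibitem{Deligne} P. Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.
\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
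\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary. \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}. Springer, 2011.
\bibitem{GMY} M. Gao, B. Ma, T. Yu, M. Chen, J. Yin and L. Zhou. Operator-valued generating functions for classical-quantum programs. arXiv:2611.38474.
\bibitem{GUK} C. Gehnen, D. Unruh and J.-P. Katoen. Quantum weakest preconditions revisited: pre-expectations for expected runtime analysis. arXiv:2607.12532.
\bibitem{GVWW} F. A. Gr\"unbaum, L. Vel\'azquez, A. H. Werner and R. F. Werner. Recurrence for discrete time unitary evolutions. \emph{Commun. Math. Phys.} 320 (2013).
\bibitem{Hansen} E. A. Hansen. Suboptimality bounds for stochastic shortest path problems. \emph{UAI}, 2011.
\bibitem{Katz} N. M. Katz. Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. \emph{Publ. Math. IH\'ES} 39 (1970).
\bibitem{Konno} N. Konno, T. Namiki, T. Soshi and A. Sudbury. Absorption problems for quantum walks in one dimension. \emph{J. Phys. A} 36 (2003).
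\bibitem{KUT} S. Kura, H. Unno and T. Tsukada. Supermartingales for unique fixed points: a unified approach to lower bound verification. arXiv:2504.04132.
\bibitem{MMS} S. Mondal, A. Mandal and U. Sen. Infinite reduction in absorbing time in quantum walks over classical ones. arXiv:2602.14880.
\bibitem{Szegedy} M. Szegedy. Quantum speed-up of Markov chain based algorithms. \emph{FOCS}, 2004.
\bibitem{Tarski} A. Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{TKB} F. Thiel, D. A. Kessler and E. Barkai. The spectral dimension controls the decay of the quantum first detection probability. arXiv:1802.05504.
\bibitem{YBGYZ} T. Yu, G. Barthe, M. Gao, M. Ying and L. Zhou. Reasoning about continuous-variable quantum systems. arXiv:2607.23137.
\bibitem{YGZ} T. Yu, M. Gao and L. Zhou. Parameterized weakest-precondition calculus for fine-grained properties of quantum loops. arXiv:2611.18132.
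\end{thebibliography}

\appendix

\section{Comparison and Residual Bounds}
\label{app:certify}

\begin{lemma}[Comparison]\label{lem:compare}
If $X$ is a candidate and $X_u\ge(\Phi X)_u$ for all $u\ge s$, then $X_s\ge0$.
\end{lemma}

\begin{proof}
The maps $\cC_k^\dagger$ are positive and $\sum_k\cC_k^\dagger(I)\le I$. Hence the series for $(\Phi X)_s$ converges absolutely against every state, and
\[
 \norm{(\Phi X)_s}/s\le\sup_{u\ge s+1}\norm{X_u}/u.
\]
So $\Phi$ preserves candidates, and $\norm{(\Phi^NX)_s}\le s\sup_{u\ge s+N}\norm{X_u}/u\to0$. Since $\Phi$ is positive and only reads larger scales, the hypothesis gives $X_s\ge(\Phi^NX)_s$ for every $N$.
\end{proof}

Write $e=A-Y$ for the error and $E_u=M_0^\dagger F_uM_0$. Then $Y-\Phi Y=E$ and $e-\Phi e=d$.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $X'_u=Z-Y_u$ and $X''_u=Y_u/(u+1)$. Because $Z$ is a gauge,
\[
 \sum_{k\ge1}\frac{u}{u+k}\cC_k^\dagger(Z)\le\frac{u}{u+1}(Z-E_u),
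 \qquad\text{so}\qquad (X'-\Phi X')_u\ge\frac{Z-E_u}{u+1}.
\]
Because $Y\ge0$, we have $(\Phi X'')_u\le(\Phi Y)_u/(u+1)$, so $(X''-\Phi X'')_u\ge E_u/(u+1)$. The sum $X_u=X'_u+X''_u=Z-\frac{u}{u+1}Y_u$ therefore satisfies
\[
 (X-\Phi X)_u\ge\frac{Z}{u+1}.
\]
Lemma~\ref{lem:compare}, applied to $X$ and to $\eta X\mp e$, gives $X_s\ge0$ and $\pm e_s\le\eta X_s$. This is~\eqref{eq:prior}. It follows that
\[
 X_s=Z-\frac{s}{s+1}A_s+\frac{s}{s+1}e_s\le Z-\frac{s}{s+1}A_s+\eta X_s.
\]
For $\eta<1$, solving for $X_s$ and substituting into~\eqref{eq:prior} gives~\eqref{eq:posterior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lossfree} and Corollary~\ref{cor:moments}]
Let $F_\infty$ be the increasing limit of $F_s$. For each input,
\[
 \Tr(\rho A_s)=\Tr(\rho d_s)+\Tr(\rho E_s)+\sum_{k\ge1}\frac{s}{s+k}\Tr\bigl(A_{s+k}\cC_k(\rho)\bigr).
\]
The family $A$ is bounded and $\sum_k\Tr\cC_k(\rho)\le1$. Dominated convergence gives $A_\infty=M_0^\dagger F_\infty M_0+\cC^\dagger(A_\infty)$. Hence $Z=A_\infty$ is a gauge.

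Apply Theorem~\ref{thm:bound} with $\eta(s)=\sup_{u\ge s}(u+1)\varepsilon(u)$. This is $O(s^{1-r})$, or $o(s^{1-r})$ in the second version, and it tends to zero in both. By~\eqref{eq:prior}, $\norm{e_s}\le\eta(s)\norm Z\to0$, so $Y_s\to A_\infty$ weakly. Taking expectations in~\eqref{eq:posterior} and using
\[
 Z-\frac{s}{s+1}A_s=(A_\infty-A_s)+\frac{A_s}{s+1}
\]
proves~\eqref{eq:lossfree}.

In the corollary, the assumed expansion gives $\Tr\rho(A_\infty-A_s)=O(1/s)$. Hence $h_s=\Tr(\rho A_s)+o(s^{-k})$, and~\eqref{eq:expansion} identifies the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix an integer $N\ge1$. For $a\in\ZZ$, let $\Sigma_a=\sum_{n=a}^{a+N-1}\cG_n^\dagger(I)$, with $\cG_n=0$ for $n<0$. We claim that
\begin{equation}\label{eq:window}
 \Sigma_a\le\nu(N)I.
\end{equation}
For $a\le0$ this follows from the definition of $\nu$. For $a\ge1$ it follows by induction from $\Sigma_a=\sum_{k\ge1}\cC_k^\dagger(\Sigma_{a-k})$.

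The case $N=1$ gives $\cG_n^\dagger(I)\le I$. Thus $\norm{X^{r,Z}_s}$ is bounded for $s\le1$ and is $O(s^{1-r})$ for $s\ge1$, so $X^{r,Z}$ is a candidate. The recursion for $\cG_n$ gives
\[
 (X^{r,Z}-\Phi X^{r,Z})_s=(s+1)^{-r}Z.
\]
Lemma~\ref{lem:compare}, applied to $X^{r,Z}\mp e$, proves the bound in part~1. The candidate $Y+X^{r,Z}$ attains it.

By monotone convergence, $s^r\Tr(\rho X^{r,Z}_s)$ increases to $\sum_n\Tr(Z\cG_n(\rho))=\sum_j\Tr(Z\cC^j(\rho))$. This proves part~2.

For part~3, the terms with $n<s$ have weight at least $\frac12(3s)^{-r}$. For an upper bound, split the series into blocks of length $N=\lceil s\rceil$ and use~\eqref{eq:window} and $\nu(N)=\nu(s)$. Together these give
\[
 \tfrac12(3s)^{-r}\nu(s)\le\norm{X^{r,I}_s}\le s^{-r}\nu(s)\sum_{i\ge0}(1+i)^{-1-r}.
\]
Finally, $\nu$ is bounded exactly when $\sum_j(\cC^\dagger)^j(I)$ is bounded. The terms of this series decrease, so boundedness forces $\norm{(\cC^\dagger)^j(I)}=O(1/j)$. Conversely, these norms are submultiplicative, so they decay geometrically once one of them is below $1$.
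\end{proof}

\section{Runtime Tails of Lattice Programs}
\label{app:tails}

\subsection{Exit Amplitudes of a Walk}

Near a point $\omega$ of the unit circle, put $t=1-z/\omega$ and $\lambda=\log(1/t)$, with $|\arg t|<\pi$.

\begin{definition}[Tame functions]
A meromorphic function $g$ on the open unit disc is \emph{tame} if, near every $\omega$,
\[
 g(z)=P_1(t^{1/m},\lambda)/P_2(t^{1/m},\lambda).
\]
Here $m\ge1$ is an integer, and $P_1(x,y)$ and $P_2(x,y)\ne0$ are polynomials in $y$ whose coefficients are convergent power series in $x$. These data may depend on $\omega$.
\end{definition}

Tame functions form a field. Algebraic functions are tame by Puiseux's theorem, with no dependence on $\lambda$.

For $D\ge2$ we use the regularity and local monodromy theorems for Picard--Fuchs equations~\cite{Deligne,Katz} in the following form. Let a rational function of $(z,w_1,\dots,w_D)$ have a denominator that does not vanish for $|z|<1$ and $|w_1|=\dots=|w_D|=1$. Then its integral over this torus satisfies a nonzero linear differential equation over $\CC(z)$ whose singular points are regular, with rational exponents. The local form of solutions at such points shows that the integral is tame.

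For a walk, put $W=UM_1$ and $K_n=M_0W^n|_{\cK}$. A call that lasts $n$ iterations acts on $\cK$ by the single Kraus operator $K_n$, and $\sum_nK_n^\dagger K_n\le I$.

\begin{lemma}[Exit amplitudes]\label{lem:amplitudes}
The entries of $K(z)=\sum_nK_nz^n$ are holomorphic in the unit disc and tame. For $D=1$ they are algebraic.
\end{lemma}

\begin{proof}
Holomorphy follows from $\norm W\le1$. Put $R=(I-zU)^{-1}$, and let $G(z)$ be its compression to $\cK$. The symbol $\widehat U(w)$ is a matrix of Laurent polynomials, unitary on the torus. Each entry of $G$ is the torus integral of a monomial times an entry of $(I-z\widehat U(w))^{-1}$, so it is tame. For $D=1$, the residue theorem shows directly that it is algebraic.

Let $\Delta=I-M_1$. For $\psi\in\cK$, the vector $v=(I-zW)^{-1}\psi$ satisfies
\begin{equation}\label{eq:resolvent}
 v=R\psi-(R-I)\Delta v.
\end{equation}
Projecting onto $\cK$ gives
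\begin{equation}\label{eq:K}
 K(z)=M_0\bigl(I+(G(z)-I)\Delta\bigr)^{-1}G(z).
\end{equation}
The matrix being inverted equals $I$ at $z=0$. So the entries of $K$ lie in the field generated over $\CC$ by those of $G$.
\end{proof}

\subsection{Coefficients of Tame Functions}

Write $P_2=x^i(p(y)+xP_3(x,y))$ with $p\ne0$. As $t\to0$, $|p(\lambda)|$ stays bounded below and $t^{1/m}P_3(t^{1/m},\lambda)\to0$. A tame function therefore continues holomorphically to a neighborhood of $\omega$ slit along the outward radius. There it has an asymptotic expansion
\begin{equation}\label{eq:local}
 g\sim\sum_\gamma t^\gamma g_\gamma(\lambda),\qquad g_\gamma\in\CC(y),
\end{equation}
where $\gamma\in\frac1m\ZZ$ is bounded below. Truncation after the exponent $\gamma$ leaves an error $O(|t|^{\gamma+\delta})$ for any $\delta<1/m$.

Call $\gamma$ a \emph{singular exponent} if $\gamma\notin\NN$ and $g_\gamma\ne0$, or if $\gamma\in\NN$ and $g_\gamma$ is not constant. If there is none at $\omega$, then~\eqref{eq:local} is a formal power series $\hat g$ in $t=x^m$ with $P_1=\hat gP_2$. Comparing coefficients of a power of $y$ that occurs in $P_2$ shows that $\hat g$ converges. Hence $g$ is holomorphic at $\omega$.

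By compactness, a holomorphic tame function has finitely many singular points on the circle. It continues to a larger disc with radial slits at those points.

\begin{lemma}[Tails of squared coefficients]\label{lem:coeff}
Let $g=\sum_na_nz^n$ take values in a finite-dimensional Hilbert space, have tame entries, and satisfy $\sum_n\norm{a_n}^2<\infty$. If there is no singular exponent, then $a_n$ decays exponentially. Otherwise let $\gamma$ be the least singular exponent over all entries and all $\omega$. Then $\gamma\ge-\frac12$ and
\[
 \sum_{n>N}\norm{a_n}^2\sim cN^{-1-2\gamma}(\log N)^\beta\qquad(c>0,\ \beta\in\ZZ).
\]
If $g$ is algebraic, then $\gamma>-\frac12$, $\gamma\notin\NN$, and the sum is $cN^{-1-2\gamma}(1+O(N^{-\delta}))$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Without singular exponents, $g$ is holomorphic on a larger disc. Otherwise expand each $g_\gamma(\lambda)$ in descending powers of $\lambda$, omitting the constant term if $\gamma\in\NN$. Let $h$ be the largest power that occurs at any $\omega$. At each singular point,
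\[
 g=\text{polynomial in }t+t^\gamma\bigl(v_\omega\lambda^h+v'_\omega\lambda^{h-1}\bigr)+O\bigl(|t|^\gamma|\lambda|^{h-2}\bigr),
\]
and some $v_\omega$ is nonzero.

We apply singularity analysis \cite[Sections VI.2--VI.5]{FS}. The $n$-th coefficient of $(1-z)^\gamma\log^h\frac1{1-z}$ is asymptotic to
\[
 \frac{n^{-1-\gamma}\log^hn}{\Gamma(-\gamma)}\quad(\gamma\notin\NN),\qquad
 (-1)^\gamma\gamma!\,h\,n^{-1-\gamma}\log^{h-1}n\quad(\gamma\in\NN,\ h\ne0).
\]
An error $O(|t|^\gamma|\lambda|^{h-2})$ contributes $O(n^{-1-\gamma}\log^{h-2}n)$, and the contributions of the singular points add. Therefore
\begin{equation}\label{eq:an}
 a_n=n^{-1-\gamma}(\log n)^b\Bigl(\sum_\omega\omega^{-n}u_\omega+o(1)\Bigr),
\end{equation}
where $b\in\{h,h-1\}$ and $\mu=\sum_\omega\norm{u_\omega}^2>0$.

Put $w_n=n^{-2-2\gamma}(\log n)^{2b}$. Then $\norm{a_n}^2=w_n(\mu+\xi_n+o(1))$, where the cross terms $\xi_n$ have bounded partial sums. Since $w_n$ is eventually monotone, summation by parts gives
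\[
 \sum_{N<n\le N'}w_n\xi_n=O(w_N+w_{N'}).
\]
Taking $N'=2N$ shows that $\norm{a_n}^2$ and $\mu w_n$ have asymptotically equal dyadic sums. So $\sum_nw_n<\infty$, which forces $\gamma>-\frac12$, or $\gamma=-\frac12$ and $b\le-1$. Letting $N'\to\infty$ gives $\sum_{n>N}\norm{a_n}^2\sim\mu\sum_{n>N}w_n$. This is the claim, with $\beta=2b$ in the first case and $\beta=2b+1$ in the second.

If $g$ is algebraic, no logarithms occur. Thus $\gamma\notin\NN$ and $b=0$, so $\gamma>-\frac12$. The local error is $O(|t|^{\gamma+\delta})$, and the $o(1)$ in~\eqref{eq:an} becomes $O(n^{-\delta})$. The same summation gives the stated error term, with $\delta\le1$.
\end{proof}

\subsection{Composition of Walks}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
\emph{Step 1: a finite-dimensional description.}
View the program as a finite flowchart in which a whole walk call is one step. Between steps the data lie in $\cK$. Work on the direct sum of one copy of $\cK$ for each control location. An edge contributes its Kraus operators, as maps from the source copy to the target copy.

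Give $K_n$ duration $n$, entry into the body of an outer loop duration $1$, and all other Kraus operators duration $0$. Let $\cS_n$ be the completely positive map formed by the operators of duration $n$, and put $\cS=\sum_n\cS_n$. Let $\Pi$ project onto the final location, which has no outgoing edge. Unfolding the graded semantics shows that
\begin{equation}\label{eq:history}
 \Tr\bigl(\Pi\,\cS_{n_j}\cdots\cS_{n_1}(\rho)\bigr)
\end{equation}
is the probability of terminating after $j$ steps of durations $n_1,\dots,n_j$. On this event $\tau=n_1+\dots+n_j$.

\emph{Step 2: removing irrelevant states.}
Call a subspace invariant if every Kraus operator preserves it. Let $V_1$ be the least invariant subspace containing the support of $\rho$. Let $V_0$ be the largest invariant subspace of $V_1\cap\ker\Pi$, and let $P$ project onto $V_1\ominus V_0$.

For $v\in V_1$ and each Kraus operator $K$, we have $PKv=PKPv$ and $\Pi v=\Pi Pv$. Compressing $\rho$, $\Pi$ and all Kraus operators by $P$ therefore leaves~\eqref{eq:history} unchanged. If $P=0$, then $T=0$. Otherwise we work on the range of $P$ and keep the same notation.

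The termination effect $\widehat Q=\sum_j(\cS^\dagger)^j(\Pi)\le I$ is positive definite, because a vector of $V_1$ with termination probability zero lies in $V_0$. Moreover $(\cS^\dagger)^j(\widehat Q)\to0$, being the tail of a convergent series. Hence $(\cS^\dagger)^j(I)\to0$. In finite dimension this gives
\begin{equation}\label{eq:geometric}
 \norm{\cS^j}\le C\theta^j\qquad\text{for some }\theta<1.
\end{equation}
The operator $\Omega=\sum_j\cS^j(\rho)$ is also positive definite, by the minimality of $V_1$.

\emph{Step 3: counting long calls.}
For $x\ge1$, put $\cL_x=\sum_{n>x}\cS_n$. Let $\kappa_x$ count the steps of duration greater than $x$, with $\kappa_x=0$ on nonterminating runs. Only walk calls are counted. Summing~\eqref{eq:history} over the position of one such step gives
\begin{equation}\label{eq:ell}
 \ell(x)=\E[\kappa_x]=\Tr\bigl(\widehat Q\,\cL_x(\Omega)\bigr)
 =\sum_{n>x}\sum_e\norm{\widehat Q^{1/2}K_{e,n}\Omega^{1/2}}_{\mathrm{HS}}^2.
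\end{equation}
Here $e$ ranges over the walk edges, and $K_{e,n}$ is the compressed operator of edge $e$. Lemmas~\ref{lem:amplitudes} and~\ref{lem:coeff} apply to~\eqref{eq:ell}. So $\ell$ has one of the forms claimed for $T$, with $\alpha=1+2\gamma$. For $D=1$, the conditions $\gamma>-\frac12$ and $\gamma\notin\NN$ say that $\alpha$ is positive and not an odd integer.

Since $\widehat Q$ and $\Omega$ are positive definite and $\cL_x$ is a positive map, $\norm{\cL_x}\le C\ell(x)$. Summing over the positions of two long steps gives
\begin{equation}\label{eq:pairs}
 \E\binom{\kappa_x}{2}=\sum_{j\ge0}\Tr\bigl(\widehat Q\,\cL_x\cS^j\cL_x(\Omega)\bigr)\le C\ell(x)^2.
\end{equation}

\emph{Step 4: comparing $T$ with $\ell$.}
Suppose that $\ell$ decays exponentially. Then so does $\norm{\cS_n}$. By~\eqref{eq:geometric} and continuity, $\cS(z)=\sum_nz^n\cS_n$ has spectral radius below one for some $z>1$. Thus $\E[z^\tau;\tau<\infty]=\sum_j\Tr(\Pi\,\cS(z)^j(\rho))$ is finite, and $T$ decays exponentially.

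In the other case, let $0<\epsilon<1$ and $J=\lceil\log^2N\rceil$. A terminating run with $\tau>N$ has more than $J$ steps, or one step longer than $(1-\epsilon)N$, or two steps longer than $\epsilon N/J$. Conversely, $T(N)\ge\Prob(\kappa_N\ge1)\ge\E[\kappa_N]-\E\binom{\kappa_N}{2}$. By~\eqref{eq:geometric} and~\eqref{eq:pairs}, for large $N$,
\[
 \ell(N)-C\ell(N)^2\le T(N)\le\ell((1-\epsilon)N)+C\ell(\epsilon N/J)^2+C\theta^J,
\]
with $C$ independent of $\epsilon$.

For fixed $\epsilon$, we have $\ell(\epsilon N/J)^2=O(\ell(N)^2\log^{4\alpha}N)=o(\ell(N))$. This includes $\alpha=0$, because $\ell(N)\to0$. Also $\theta^J$ is smaller than every power of $1/N$. Letting $N\to\infty$ and then $\epsilon\to0$ proves $T\sim\ell$. For $D=1$, the choice $\epsilon=N^{-1/4}$ gives a relative error $O(N^{-\delta})$ for some $\delta>0$.
\end{proof}

\subsection{Deciding Finiteness on the Line}

\begin{proof}[Proof of Proposition~\ref{prop:decide}]
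We construct a first-order sentence over the real field with algebraic constants. Such sentences are decidable~\cite{Tarski}.

An entry of $G(z)$ is the sum of the residues in $|w|<1$ of an explicit rational function $p(z,w)/q(z,w)$. It is described by the following condition on polynomials in $w$ of bounded degree. Factor $q=q_-q_+$, where $q_-$ is monic of some degree $h$ with all roots in $|w|<1$, and $q_+$ has no roots in $|w|\le1$. Write $p=p_-q_++p_+q_-$ with $\deg p_-<h$. The entry is the coefficient of $w^{h-1}$ in $p_-$, or zero if $h=0$. By~\eqref{eq:K} and continuity, each $K(z)$ is effectively definable, and so are its derivatives.

A subspace is preserved by all coefficients of a matrix power series exactly when it is preserved by all its values. So $V_1$, $V_0$ and $P$ are definable by quantifying over projection matrices. Let $g(z)$ be the tuple of compressed series $\sum_nK_{e,n}z^n$. Let $\gamma$ be its least singular exponent, with $\gamma=\infty$ if there is none. The invertible constant factors $\widehat Q^{1/2}$ and $\Omega^{1/2}$ in~\eqref{eq:ell} do not change $\gamma$, so they need not be computed.

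By the preceding proof, the $r$-th moment is finite exactly when $\gamma>\sigma$, where $\sigma=(r-1)/2$. Choose a positive integer $k>\sigma$. We claim that $\gamma>\sigma$ is equivalent to the first-order condition
\[
 (1-|z|)^{k-\sigma}\norm{g^{(k)}(z)}\longrightarrow0\qquad(|z|\to1).
\]
This is clear if $\gamma=\infty$. Otherwise the Puiseux series give $\norm{g^{(k)}}=O(1+|t|^{\gamma-k})$ near each singular point, and $|t|\ge1-|z|$. So the condition holds when $\gamma>\sigma$. If $\gamma\le\sigma$, the expression has exact order $t^{\gamma-\sigma}$ along the radius to a point where $\gamma$ is attained, and the condition fails.
\end{proof}

\section{Walks with a Prescribed Critical Order}
\label{app:orders}

All walks in this appendix have $M_0=\proj\phi$ for a finitely supported unit vector $\phi$. For a finitely supported vector $\psi$, put
\[
 a(z)=\sum_{n\ge0}a_nz^n,\qquad a_n=\ip{\phi}{W^n\psi}.
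\]
On the input $\psi/\norm\psi$ we have $\Prob(\tau=n)=|a_n|^2/\norm\psi^2$. The next lemma lets us control just one singular point.

\begin{lemma}[Isolating and raising an exponent]\label{lem:raise}
Suppose that the least singular exponent of $a$ at $z=-1$ is $\gamma_0$. For every $h\in\NN$, the same walk has critical order $1+2(\gamma_0+h)$ on some finitely supported input.
\end{lemma}

\begin{proof}
Take $p(u)=(1+u)^h\prod_\omega(1-\omega u)^{h'}$, where $\omega$ ranges over the other singular points on the circle. The vector $p(W)\psi$ is finitely supported. Its amplitude function is $p(1/z)a(z)$ minus a polynomial in $1/z$. This raises the least singular exponent at $-1$ by exactly $h$, and at the other points by $h'$. In particular $p(W)\psi\ne0$. Choose $h'$ large and apply Lemma~\ref{lem:coeff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Lemma~\ref{lem:raise}, it suffices to realize every rational $\gamma_0\in(-\frac12,1)\setminus\{0\}$ with $D=1$, and $\gamma_0=0$ and $\gamma_0=-\frac12$ with $D=2$. Examples pass to higher dimensions by leaving the extra coordinates fixed.

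\emph{The unitary.}
Let $f(k)=\sum_xc_xe^{ik\cdot x}$ be the characteristic function of a symmetric, finitely supported probability distribution on $\ZZ^D$. Index the coin basis by its support. Define unit vectors $e=(\sqrt{c_x})_x$ and $e(k)=(\sqrt{c_x}\,e^{ik\cdot x})_x$, and let $U$ have symbol
\[
 \widehat U(k)=\bigl(2\proj{e(k)}-I\bigr)\bigl(2\proj e-I\bigr).
\]
This is a translation-invariant unitary of finite range. The number $\ip{e}{e(k)}=f(k)$ is real; write it as $\cos\vartheta$. The two reflections compose to a rotation by $2\vartheta$, so $\ip{e}{\widehat U^ne}=\cos2n\vartheta$ and
\[
 \ip{e}{(I-z\widehat U)^{-1}e}=\frac12+\frac{1-z^2}{2\bigl((1+z)^2-4zf^2\bigr)}.
\]

We use vectors $\psi$ whose Fourier transforms are $\hat\psi(k)e$, with $\hat\psi$ a real trigonometric polynomial. They are finitely supported. For $z=t-1$ and $0<t<\frac12$, two such vectors satisfy
\[
 R_{\phi\psi}:=\ip{\phi}{R\psi}=\tfrac12\ip\phi\psi+J[\hat\phi\hat\psi],\qquad
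 J[g]=\int\frac{t(2-t)\,g(k)}{2\bigl(t^2+4(1-t)f(k)^2\bigr)}\,\frac{dk}{(2\pi)^D}.
\]
The kernel of $J$ is comparable to $t/(t^2+f^2)$. If $M_1=I-\proj\phi$, pairing~\eqref{eq:resolvent} with $\phi$ gives
\begin{equation}\label{eq:renewal}
 a=R_{\phi\psi}/R_{\phi\phi}.
\end{equation}
Below, $y_l=\cos k_l$, and $\asymp$ denotes equality up to positive constant factors as $t\downarrow0$. An estimate $|a|\asymp t^{\gamma_0}\lambda^b$ identifies the leading term of~\eqref{eq:local}. Its exponent is singular if $\gamma_0\notin\NN$ or $b\ne0$.

\emph{Nonzero $\gamma_0\in(-\frac12,1)$, with $D=1$.}
Choose an even $m>0$ such that $m\gamma_0$ is an even integer. Put $(i,j)=(0,m\gamma_0)$ if $\gamma_0>0$, and $(i,j)=(-m\gamma_0,0)$ otherwise. Then $2i$ and $i+j$ are even and at most $m-2$. Take $f=y_1^m$, $\hat\phi\propto y_1^i$, $\hat\psi=y_1^j$ and $M_1=I-\proj\phi$.

Near the zeros of $f$, the function $y_1$ is a local coordinate. For even $l$ with $0\le l\le m-2$,
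\[
 J[y_1^l]\asymp\int_0^1\frac{t\,y^l\,dy}{t^2+y^{2m}}\asymp t^{(l+1)/m-1}\longrightarrow\infty.
\]
Hence~\eqref{eq:renewal} gives $a\asymp t^{(j-i)/m}=t^{\gamma_0}$.

\emph{The exponent $\gamma_0=0$, with $D=2$.}
Take $f=y_1y_2$, $\hat\phi=1$, $\hat\psi=f^2$ and $M_1=I-\proj\phi$. Integrating first in $k_1$ gives
\[
 J[1]\asymp\int_0^{2\pi}(t^2+y_2^2)^{-1/2}\,dk_2\asymp\lambda.
\]
Also $J[f^2]=O(t)$ and $\ip\phi\psi=\frac14$. So $a\asymp1/\lambda$.

\emph{The exponent $\gamma_0=-\frac12$, with $D=2$.}
Take $f=(y_1^4+y_2^4)/2$, and unit vectors $\phi,\psi$ with $\hat\phi\propto y_1-\frac65y_1^3$ and $\hat\psi\propto y_1^3$. They are orthogonal, because $y_1^4$ and $y_1^6$ have averages $3/8$ and $5/16$. Put
\[
 M_1=I-\proj\phi-2\proj\psi,
\]
so that $M_0^\dagger M_0+M_1^\dagger M_1=I$. With $v$ as in~\eqref{eq:resolvent}, let $u=2\ip{\psi}{v}-1$. Pairing~\eqref{eq:resolvent} with $\phi$ and with $\psi$ gives
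\[
 R_{\phi\phi}\,a+J[\hat\phi\hat\psi]\,u=0,\qquad
 J[\hat\phi\hat\psi]\,a+J[\hat\psi^2]\,u=\tfrac12.
\]
Near the four zeros of $f$, use polar coordinates in $(y_1,y_2)$. For even $l$ they give
\[
 J[y_1^l]\asymp\int_0^1\frac{t\,\varrho^{l+1}\,d\varrho}{t^2+\varrho^8},
\]
which has order $1$, $t^{1/2}$ and $t\lambda$ for $l=2,4,6$, respectively. Thus $R_{\phi\phi}\asymp1$, $J[\hat\phi\hat\psi]\asymp t^{1/2}$ and $J[\hat\psi^2]\asymp t\lambda$. Solving the two equations yields
\[
 |a|=\frac{J[\hat\phi\hat\psi]}{2\bigl(R_{\phi\phi}J[\hat\psi^2]-J[\hat\phi\hat\psi]^2\bigr)}\asymp\frac{t^{-1/2}}{\lambda}.
\]
This realizes $\gamma_0=-\frac12$. With $h=0$ in Lemma~\ref{lem:raise}, we have $b=-1$ in~\eqref{eq:an}, so $T(N)\sim c/\log N$.
\end{proof}

\end{document}
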